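\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb CP^1}
\newcommand{\E}{\mathbb E}
\newcommand{\ep}{\epsilon}
\newcommand{\tp}{\widetilde p}
\newcommand{\tphi}{\widetilde\phi}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Li}{Li}

\title[Covariance, Pairing and Fluctuations]{Sharp Covariance, Pairing and Fluctuations for Zeros and Critical Points of Gaussian Random Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $p_N$ be the Gaussian random polynomial of degree $N$ attached to an arbitrary smooth positive metric on $\mathcal O(1)$. We find the leading term, of order $N^{-1}$, of the covariance current between its zeros and its holomorphic critical points. We also compute their joint intensity with relative error $O(N^{-1/2})$, uniformly on the sphere and at arbitrarily small separations. We then determine the order of the expected number of zeros that are not mutual nearest neighbors with a critical point. It is bounded when the potential of the metric is Morse, and it is always $O(\sqrt N)$. Finally, we prove a central limit theorem for smooth statistics of the distances from zeros to critical points, answering a question of Feng. The fluctuations have size $(\log N/N)^{1/2}$, and the variance of the Gaussian limit is strictly smaller than the limit of the variances.
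\end{abstract}

\section{Introduction}
\noindent The critical points of a polynomial $p_N$ of degree $N$ are the equilibria of the field generated by unit charges at its zeros. The Gauss--Lucas theorem places them in the convex hull of the zeros. For a random polynomial much more is true, since a typical zero has a critical point of its own very close by. To study this, put
\[Z_{p_N}=\sum_{p_N(z)=0}\delta_z,\qquad C_{p_N}=\sum_{p_N'(w)=0}\delta_w,\]
and consider the joint intensity and the covariance current
\[K_N=\E[Z_{p_N}\wedge C_{p_N}],\qquad \Cov_N=K_N-\E[Z_{p_N}]\wedge\E[C_{p_N}].\]

The main theorem of Hanin's paper \cite{H1} has two parts. Globally, $(\Cov_N,\psi)=O(N^\ep)$ for smooth $\psi$. Locally, $\Cov_N$ has a limit on the scale $N^{-1/2}$ around each fixed point, with additive error $O(N^{-1/2+\ep})$. At a generic point this limit does not distinguish a zero from its critical point. Hanin deduces a pairing in expectation, and he points out that it leaves open whether the pairing is one-to-one. We give sharp forms of both parts of the theorem, count the zeros that escape the pairing, and find the fluctuations of the distances within the pairs.

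\subsection{Definitions and Notation}
Let $h$ be a smooth positive Hermitian metric on $\mathcal O(1)\to\CP$, let $z_0$ be the standard frame over $\C$, and put
\[\phi=\log\|z_0\|_h^{-2},\qquad \kappa=\phi_{z\bar z}>0,\qquad F=\kappa^{-1/2}|\phi_z|.\]
The function $F:\CP\to[0,\infty]$ is continuous. It is infinite only at $\infty$, and it vanishes exactly at the critical points of $\phi$. We write $d$, $dA$ and $\Delta=4\kappa^{-1}\partial_z\partial_{\bar z}$ for the distance, area and Laplacian of the metric $\kappa|dz|^2$. The Chern form $\omega=dA/\pi$ is a probability measure. Lebesgue measure on $\C$ is denoted by $dm$.

The Hermitian Gaussian ensemble of $h$ is $p_N=\sum_{j=0}^N\gamma_je_j$. Here the $\gamma_j$ are independent standard complex Gaussians, and the $e_j$ form an orthonormal basis of the polynomials of degree at most $N$ for the norm $(\int|p|^2e^{-N\phi}\omega)^{1/2}$. The $SU(2)$ ensemble is the case $\phi=\log(1+|z|^2)$, in which $F=|z|$. Almost surely $p_N$ has $N$ simple zeros and $N-1$ critical points. For a zero $z$, let $w(z)$ be a critical point nearest to it in the distance $d$.

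\begin{definition}
A zero $z$ and a critical point $w$ are \emph{paired} if $w$ is the unique nearest critical point to $z$ and $z$ is the unique nearest zero to $w$. The number of unpaired zeros is $U_N$.
\end{definition}

Exactly $U_N-1$ critical points are unpaired, so $U_N\ge1$. Throughout, $N$ is large. Constants may depend on $h$, on test functions and on fixed radii, but not on $N$ or on base points.

\subsection{Informal Discussion of Results}
Dennis and Hannay \cite{DH} predicted the pairing on electrostatic grounds. After \cite{H1}, Hanin \cite{H2} showed that if $p_N$ is conditioned to vanish at a fixed point where $d\phi\ne0$, then with high probability it has a unique critical point at distance between $N^{-1-\ep}$ and $N^{-1+\ep}$. For polynomials with independent roots, see \cite{H3,KS,OW}. The closest result to ours is that of Feng \cite{F}. He proved a law of large numbers for the distances $Nd(z,w(z))$ in the $SU(2)$ ensemble, which describes all but $o(N)$ zeros. He asked for the fluctuations of a typical displacement, and whether smooth compactly supported statistics of the distances have Gaussian fluctuations. Theorems \ref{T:pair} and \ref{T:clt} answer these two questions for every $h$.

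At a zero $z$, the other zeros generate a field $N\phi_z+\sqrt{N\kappa}\,X$, so that $w(z)\approx z-1/(N\phi_z)$. The random term satisfies $\mathbb P(|X|>y)\asymp y^{-4}$, and it is large when another zero is close. The pairing fails when the random term competes with the deterministic one. This suggests that the number of failures is governed by
\[J_N=N\int_{\CP}\frac{\omega}{(1+NF^2)^2}.\]
Theorem \ref{T:pair} confirms this.

The same tail explains the fluctuations. Two zeros at distance $\rho N^{-1/2}$ move their critical points in opposite directions, so only a second order effect, of size $N^{-1}\rho^{-2}$, survives in a smooth statistic. The expected number of such couples is about $N\rho^4$. Hence each dyadic range of $\rho$ between $N^{-1/2}$ and $1$ adds about $N^{-1}$ to the variance. Half of these ranges lie below $N^{-1/4}$ and are usually empty (compare \cite{FY}). They count in the variance but not in the limit law.

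\subsection{Formal Statement of Results}
In all three theorems, $h$ is an arbitrary smooth positive metric.

\begin{Thm}[Sharp Covariance Asymptotics]\label{T:cov}\ \\
\noindent{\bf 1. Global Asymptotics.} For $\psi\in C^5(\CP\times\CP)$,
\begin{equation}\label{E:global}
(\Cov_N,\psi)=\frac{\zeta(3)}{16\pi N}\int_{\CP}(\Delta_z\Delta_w\psi)(x,x)\,dA(x)+O(N^{-3/2}).
\end{equation}
\noindent{\bf 2. Local Asymptotics.} Fix $R>0$. For $|x|\le R$, write $w=x+u/\sqrt{N\kappa(x)}$ and
\[\lambda=\frac{\sqrt N\phi_z(x)}{\sqrt{\kappa(x)}},\qquad \Lambda(u)=\lambda+\frac{\phi_{zz}(x)}{\kappa(x)}u,\qquad V(u)=e^{|u|^2}\big(1+|\bar u+\Lambda(u)|^2\big)-|\Lambda(u)|^2.\]
Uniformly in $x$ and in $0<|u|\le R$, the density of $K_N$ at $(x,w)$ with respect to $N\,dA(x)\,dm(u)$ is
\begin{equation}\label{E:local}
\frac{1+O(N^{-1/2})}{\pi^2}\ \partial_u\partial_{\bar u}\left(\log V(u)+\frac{|1+u\Lambda(u)|^2}{V(u)}\right).
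\end{equation}
The same holds for $|x|>R$, with $u$ and $\Lambda$ defined in the chart $1/z$ as in Section \ref{S:coords}.
\end{Thm}

\begin{remark}
The leading term in \eqref{E:global} is also that of the covariance of the zeros with themselves \cite{ST,SZ2}. Formula \eqref{E:local} covers the two regimes of \cite{H1}, namely $\lambda=0$ and $|\lambda|\asymp\sqrt N$, and everything between them. Its error is relative, so it resolves the peak of $K_N$. If $|x|\le R$, $u=-\lambda^{-1}+\lambda^{-2}y$ and $\lambda\to\infty$, then $|\lambda|^2V\to|y|^2+\frac12$, and the density in $y$ tends to $4\pi^{-2}(1+2|y|^2)^{-3}$. This profile appears, in the case $d\phi=0$, in the proof of Theorem 2 of \cite{H1}.
\end{remark}

The relative error in the predicted displacement is
\[\mathcal E(z)=1+N\phi_z(z)\,(w(z)-z).\]

\begin{Thm}[Pairing of the Whole Zero Set]\label{T:pair}\ \\
\noindent{\bf 1. Unpaired Zeros.} We have $cJ_N\le\E U_N\le CJ_N$. In particular $\E U_N=O(\sqrt N)$, and $\E U_N=O(1)$ if the critical points of $\phi$ are nondegenerate.\\
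\noindent{\bf 2. Displacements.} For every Borel set $B\subset\CP$ and $C/N\le\delta\le1$,
\[\E\,\#\{\text{zeros }z\in B:\ z\text{ is unpaired or }|\mathcal E(z)|>\delta\}\le CN\int_B\frac{\omega}{(1+\delta^2NF^2)^2}.\]
\noindent{\bf 3. A Typical Pair.} If $z$ is a uniformly chosen zero, then $\big(z,\sqrt{N/\kappa}\,\phi_z\,\mathcal E(z)\big)$ converges in distribution to $\omega\otimes\frac4\pi(1+2|X|^2)^{-3}dm(X)$.
\end{Thm}

\begin{remark}
Both bounds on $\E U_N$ are optimal, since $U_N\ge1$ and $J_N\asymp\sqrt N$ for some $h$ (Section \ref{S:J}). Let $B$ be a closed set containing no critical point of $\phi$. By Part 2, every zero in $B$ is paired with probability $1-O(N^{-1})$, and $N^{1/4}\max_{z\in B}|\mathcal E(z)|$ is tight.
\end{remark}

Let $\nu$ be the law of $r=1/F$ under $\omega$. For the $SU(2)$ ensemble, $d\nu=2r(1+r^2)^{-2}dr$, and our distance is half of the one in \cite{F}.

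\begin{Thm}[Fluctuations of Nearest Neighbor Spacings]\label{T:clt}
Let $f\in C_c^\infty([0,\infty))$ be real and not identically zero, and put
\begin{gather*}
S_N=\sum_{p_N(z)=0}f\big(Nd(z,w(z))\big),\\
\sigma^2=\frac1{32}\int r^6\Big[(rf''+f')^2+\tfrac12(rf''-f')^2\Big]d\nu(r),\qquad \tau^2=\frac{\zeta(3)}{16}f'(0)^2.
\end{gather*}
Then $\sigma>0$, and
\[\sqrt{\frac N{\log N}}\,(S_N-\E S_N)\Longrightarrow\mathcal N(0,\sigma^2+\tau^2),\qquad \frac N{\log N}\Var S_N\longrightarrow2\sigma^2+\tau^2.\]
\end{Thm}

\begin{remark}
The central limit theorem with the usual normalization is therefore false. If $f'(0)=0$, for example, then $(S_N-\E S_N)/\sqrt{\Var S_N}$ converges to $\mathcal N(0,\frac12)$. The term $\tau^2$ comes from the zeros near $\infty$.
\end{remark}

\subsection{Outline of Paper}
Section \ref{S:back} sets up local coordinates and the Gaussian estimates that we need. Theorems \ref{T:cov}, \ref{T:pair} and \ref{T:clt} are proved in Sections \ref{S:cov}, \ref{S:pair} and \ref{S:clt}, respectively.

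\section{Background}\label{S:back}

\subsection{Scaled Coordinates}\label{S:coords}
We use the two charts $s=z$ and $s=1/z$, each on a fixed compact subset of its domain. In the first, put $\tp=p_N$ and $\tphi=\phi$. In the second, put $\tp(s)=s^Np_N(1/s)$ and $\tphi=\phi+\log|s|^2$, which is smooth at $s=0$. In either chart $\|p_N\|^2=|\tp|^2e^{-N\tphi}$, and $\kappa$ stands for $\tphi_{s\bar s}$. Given a base point $x$, define $u=\sqrt{N\kappa(x)}\,(s-s(x))$ and
\begin{gather*}
\Theta(u)=\tfrac N2\tphi(x)+N\tphi_s(x)(s-s(x))+\tfrac N2\tphi_{ss}(x)(s-s(x))^2,\\
g(u)=g_x(u)=N^{-1/2}e^{-\Theta(u)}\tp(s)=\sum_{k\ge0}a_k(x)u^k.
\end{gather*}
Then $N\tphi=2\Re\Theta+|u|^2+O(N^{-1/2}|u|^3)$. The zeros of $p_N$ are those of $g$, and its critical points are the zeros of
\[\eta=g'+\Lambda g.\]
Here $\Lambda=\Theta'$ in the first chart and $\Lambda=\Theta'-N/(u-u_\infty)$ in the second, where $u_\infty$ is the coordinate of $\infty$. In both charts,
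\[\lambda:=\Lambda(0)=\sqrt{N/\kappa}\,\phi_s,\qquad|\lambda|=\sqrt NF,\qquad\Lambda'(0)=\phi_{ss}/\kappa.\]
Since $\Theta''$ is a bounded constant and $N/|u_\infty|\le|\lambda|+C\sqrt N$, we have
\begin{equation}\label{E:Lambda}
|\Lambda'(u)|\le C(1+F^2),\quad|\Lambda''(u)|\le CN^{-1/2}(1+F^3)\qquad\text{for }|u|\le\frac{20}{1+|\lambda|}.
\end{equation}

\subsection{Szeg\H o Kernel Asymptotics}
The covariance of $p_N$ is the Szeg\H o kernel $\Pi_N$. In our notation, the asymptotics of Shiffman and Zelditch \cite[Theorem 2.4]{SZ1} read as follows. There is $n$ such that, for every $b$ and uniformly in $x$,
\begin{equation}\label{E:near}
\E\,g(u)\overline{g(v)}=e^{u\bar v}\Big(1+O\big(N^{-1/2}(1+|u|+|v|)^n\big)\Big),\qquad|u|,|v|\le b\sqrt{\log N}.
\end{equation}
Also, for every $k$ there is $b$ such that
\begin{equation}\label{E:far}
\|\Pi_N(x,y)\|=O(N^{-k})\qquad\text{when }d(x,y)\ge b\sqrt{\log N/N}.
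\end{equation}
The limiting kernel is that of $G(u)=\sum\gamma_ku^k/\sqrt{k!}$. Put
\[\rho=\sqrt N\,d(x,y),\qquad\Gamma(x,y)=e^{-\rho^2/4}+N^{-10}.\]
The use of divided differences in the next lemma follows \cite{NS2}.

\begin{Lem}\label{L:gauss}
Fix $R>0$.
\begin{enumerate}
\item[(i)] For nodes $|u_j|\le R$, repetitions allowed, the covariance matrix of the divided differences $g[u_0],g[u_0,u_1],\dots,g[u_0,\dots,u_4]$ is uniformly positive definite and within $O(N^{-1/2})$ of the matrix for $G$.
\item[(ii)] Let $\mathbf a=(a_0,\dots,a_3)$. The cross covariances of $\mathbf a(x)$ and $\mathbf a(y)$ are $O(\Gamma(x,y))$. There is $R_0$ such that, for $\rho\ge R_0$, their joint density at $(\mathbf a,\mathbf a')$ differs from the product of the marginal densities by at most $C\Gamma(x,y)e^{-c(|\mathbf a|^2+|\mathbf a'|^2)}$.
\item[(iii)] The variable $\sup_{|u|\le R}|g|$ has uniformly Gaussian tails. This remains true after conditioning on the vanishing of linear functionals of $p_N$.
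\end{enumerate}
\end{Lem}

\begin{proof}
Divided differences are contour integrals over $|u|=R+1$ with bounded kernels, so \eqref{E:near} applies to them. For $G$ their covariance is continuous in the nodes and positive definite, by Hermite interpolation. This proves (i). The first claim in (ii) follows from \eqref{E:near}, \eqref{E:far} and Cauchy's estimates. For the second, differentiate the Gaussian density along the segment of covariance matrices that scales the cross covariances to zero. For (iii), bound the supremum by the mean of $|g|$ on a larger circle, and note that conditioning decreases variances.
\end{proof}

We also use the following comparison. Suppose two covariance matrices agree as quadratic forms up to a factor $1+O(N^{-1/2})$. Then each Gaussian density is at most $1+O(N^{-1/2})$ times a dilate of the other by a factor $1+O(N^{-1/2})$. Consequently:
\begin{equation}\label{E:compare}
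\parbox{0.82\textwidth}{the integrals of a nonnegative homogeneous function of fixed degree against the two densities, over any linear subspace, agree up to a factor $1+O(N^{-1/2})$.}
\end{equation}

\subsection{Kac--Rice Formulas}
For $\mathcal G\ge0$, the Kac--Rice formulas \cite[Chapter 6]{AW} give
\begin{align}
\label{E:KR1}\E\sum_x\mathcal G(x,p_N)&=N\int D_x\,\E\big[|a_1(x)|^2\mathcal G\,\big|\,a_0(x)=0\big]\,dA(x),\\
\label{E:KR2}\E\sum_{x\ne y}\mathcal G(x,y,p_N)&=N^2\iint D_{x,y}\,\E\big[|a_1(x)a_1(y)|^2\mathcal G\,\big|\,a_0(x)=a_0(y)=0\big]\,dA\,dA.
\end{align}
Here and below, sums over $x$ or $y$ run over the zeros. The factors $D_x\asymp1$ and $D_{x,y}\le C(1+\rho^{-2})$ are the densities at the origin of $a_0(x)$ and $(a_0(x),a_0(y))$. As in \cite{F}, we work with the Palm measure $\mathbb P^x$. It is the law given $a_0(x)=0$, reweighted by $|a_1(x)|^2$. At a zero $x$, define
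\[X=\frac{a_2}{a_1},\qquad Y=\frac{a_3}{a_1},\qquad W=\frac{\sup_{|u|\le1}|g|}{|a_1|}.\]
By Cauchy's estimates, $|a_k/a_1|\le W$ for all $k\geq1$. In particular $W\ge1$.

\begin{Lem}\label{L:palm}
We have $\mathbb P^x(W>y)\le Cy^{-4}$. The intensity of the points $(x,X)$ with respect to $N\,dA(x)\,dm(X)$ is $4\pi^{-2}(1+2|X|^2)^{-3}(1+O(N^{-1/2}))$.
\end{Lem}

\begin{proof}
Given $a_0=0$, write $g=a_1e+g^\circ$, where $e$ is deterministic and bounded on the unit disc and $g^\circ$ is independent of $a_1$. For large $y$, the event $W>y$ forces $|a_1|\le2\sup|g^\circ|/y$. With the weight $|a_1|^2$, this has probability at most $Cy^{-4}\E\sup|g^\circ|^4$.

The intensity is the integral of $|a_1|^4$ against the density of $(a_0,a_1,a_2)$ over the line $\{(0,a_1,a_1X)\}$. For $G$ it equals
\[2\pi^{-3}\int|a|^4e^{-|a|^2(1+2|X|^2)}dm(a)=4\pi^{-2}(1+2|X|^2)^{-3}.\]
Now apply \eqref{E:compare}.
\end{proof}

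\subsection{The Size of $J_N$}\label{S:J}
Since $\phi$ is strictly subharmonic, the compact set $\{F\le1\}$ is covered by finitely many squares on each of which one of the two pure second derivatives of $\phi$ is bounded below by a positive constant. On such a square, the corresponding first derivative increases along coordinate lines with slope at least $c$. Hence $\omega\{F\le\delta\}\le C\delta$, which gives $J_N=O(\sqrt N)$. If the critical points of $\phi$ are nondegenerate, then $\omega\{F\le\delta\}\le C\delta^2$ and $J_N=O(1)$.

For an extremal example, let $\phi$ be a regularized maximum of $\log(1+|z|^2)$ and $(1+(\Re z)^2)/10$ in the unit disc, and let it equal $\log(1+|z|^2)$ outside. Then $F\asymp|\Re z|$ near $0$, so $J_N\asymp\sqrt N$.

\section{Joint Density of Zeros and Critical Points: Proof of Theorem \ref{T:cov}}\label{S:cov}

\subsection{Global Asymptotics}
Let $\Li_2(t)=\sum_{k\ge1}t^k/k^2$. If two jointly Gaussian complex variables have correlation of modulus $P$, then the logarithms of their moduli have covariance $\frac14\Li_2(P^2)$; see \cite[Lemma 3.3]{SZ1}. As in \cite{H1}, we apply the Poincar\'e--Lelong formula to $p_N$, and to $p_N'$ viewed as a section of $\mathcal O(N-1)$. With $\Psi=\Delta_z\Delta_w\psi$, this gives
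\begin{equation}\label{E:bipot}
(\Cov_N,\psi)=\frac1{16\pi^2}\iint\Li_2\big(P(z,w)^2\big)\Psi(z,w)\,dA(z)\,dA(w),
\end{equation}
where $P(z,w)$ is the modulus of the correlation of $p_N(z)$ and $p_N'(w)$.

Take $w$ as the base point, and let $u$ be the coordinate of $z$. Then $p_N'(w)$ is a multiple of $a_1+\lambda a_0$. By Lemma \ref{L:gauss}(ii), we may discard $|u|>b\sqrt{\log N}$ for large $b$. In the remaining range, \eqref{E:near} and Cauchy's estimate in $v$ give, uniformly in $\lambda$,
\[P^2=P_\lambda^2+O\big(N^{-1/2}e^{-|u|^2/2}\big),\qquad P_\lambda^2:=\frac{|u+\bar\lambda|^2}{1+|\lambda|^2}e^{-|u|^2}\le(1+|u|^2)e^{-|u|^2}.\]
In particular $1-P_\lambda^2\ge c\min(1,|u|^4)$. Since $\Li_2'(t)\le C(1-\log(1-t))$, we have
\[|\Li_2(t')-\Li_2(t)|\le C|t'-t|\,(1-\log(1-t)),\qquad t\in[0,1),\ t'\in[0,1].\]
So replacing $P$ by $P_\lambda$ changes $\int\Li_2(P^2)\,dm(u)$ by $O(N^{-1/2})$. Also,
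\[\Psi(z,w)\,dA(z)=N^{-1}\big(\Psi(w,w)+O(N^{-1/2}|u|)\big)\,dm(u).\]
The inner integral in \eqref{E:bipot} is therefore $N^{-1}\Psi(w,w)\int\Li_2(P_\lambda^2)\,dm+O(N^{-3/2})$.

Put $\theta=(1+|\lambda|^2)^{-1}$. Expanding $(u+\bar\lambda)^k$ and using orthogonality of monomials, we find
\[\int P_\lambda^{2k}\,dm=\frac\pi k\sum_{j=0}^k\binom kj\theta^j(1-\theta)^{k-j}\prod_{i<j}\Big(1-\frac ik\Big).\]
The product lies between $1-j(j-1)/(2k)$ and $1$, and the binomial mean of $j(j-1)$ is $k(k-1)\theta^2$. Hence $\int P_\lambda^{2k}dm=\pi/k+O(\theta^2)$ uniformly in $k$, and
\begin{equation}\label{E:zeta}
\int\Li_2(P_\lambda^2)\,dm=\pi\zeta(3)+O(\theta^2).
\end{equation}
Finally, $\int\theta^2dA=\pi J_N/N=O(N^{-1/2})$. This proves \eqref{E:global}.

\subsection{Local Asymptotics}
Zeros are almost surely simple, so $K_N$ has no mass on the diagonal. By Kac--Rice, its density at $(x,u)$ is the integral of $|g'(0)|^2|\eta'(u)|^2$ against the density of
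\[\big(g(0),g'(0),\eta(u),\eta'(u)\big)\]
over the subspace $g(0)=\eta(u)=0$. For $u\ne0$, this vector is a surjective linear image of the divided differences at the nodes $0,0,u,u,u$. Comparison of quadratic forms is preserved by linear maps. So Lemma \ref{L:gauss}(i) and \eqref{E:compare} allow us to replace $g$ by $G$ at the cost of a factor $1+O(N^{-1/2})$, whatever the values of $\Lambda(u)$ and $\Lambda'(u)$.

For $G$, the density is $\pi^{-1}$ times the intensity of the zeros of $\eta=G'+\Lambda G$ under the Palm measure at $0$. By Poincar\'e--Lelong it equals
\[\pi^{-2}\,\partial_u\partial_{\bar u}\,\E\big[|\gamma_1|^2\log|\eta(u)|^2\,\big|\,\gamma_0=0\big].\]
Given $\gamma_0=0$, the variable $\eta(u)$ has variance $V$ and has covariance $1+u\Lambda$ with $\gamma_1$. A standard complex Gaussian $\gamma$ satisfies $\E[(|\gamma|^2-1)\log|\gamma|^2]=1$. Regressing $\gamma_1$ on $\eta(u)$ therefore shows that the expectation is $\log V+|1+u\Lambda|^2/V$ plus a constant. This proves \eqref{E:local}.\qed

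\section{Nearest Neighbor Pairing: Proof of Theorem \ref{T:pair}}\label{S:pair}

\begin{Lem}\label{L:rouche}
There is $A$ with the following property. Let $x$ be a zero with $|\lambda|\ge AW$. Then $x$ is paired, and
\begin{equation}\label{E:first}
|\mathcal E(x)|\le C\big(W/|\lambda|+N^{-1}\big).
\end{equation}
If moreover $F(x)\ge c_1>0$ and $t=W/\sqrt N$, then the coordinate $u$ of $w(x)$ satisfies
\begin{equation}\label{E:second}
1+\lambda u=\frac X\lambda-\frac{2Y+\Lambda'(0)}{\lambda^2}+O(t^3),
\end{equation}
with a constant depending on $c_1$.
\end{Lem}

\begin{proof}
On the disc $|u|\le10/|\lambda|$ we have $g/a_1=u(1+O(W|u|))$ and $g'/a_1=1+O(W|u|)$. By \eqref{E:Lambda},
\[\eta/a_1=1+\lambda u+O\big(W/|\lambda|+N^{-1}\big).\]
Take $A$ large. Then $x$ is the only zero in the disc, and by Rouch\'e's theorem the disc contains exactly one critical point. At that point,
\[\mathcal E_0:=1+\lambda u=O\big(W/|\lambda|+N^{-1}\big).\]
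On bounded sets of $u$, the distance $\sqrt Nd$ is Euclidean up to a factor $1+o(1)$, so the two points are paired. In the first chart $\mathcal E=\mathcal E_0$. In the second, $\mathcal E=1+\lambda u/(1-u/u_\infty)$ and $u/u_\infty=O(N^{-1}+|\lambda|^{-1})$. This proves \eqref{E:first}.

Now let $F\ge c_1$, so that $\mathcal E_0=O(t)$. Expanding further and using \eqref{E:Lambda}, we get
\[0=\eta(u)/a_1=\mathcal E_0(1+Xu+Yu^2)+Xu+(2Y+\Lambda'(0))u^2+O(t^3).\]
Substitute $u=(\mathcal E_0-1)/\lambda$. Then $(1+\mathcal E_0)Xu=-X(1-\mathcal E_0^2)/\lambda=-X/\lambda+O(t^3)$. Dropping $\mathcal E_0Yu^2$ and replacing the other $u^2$ by $\lambda^{-2}$ also cost $O(t^3)$. This gives \eqref{E:second}.
\end{proof}

\subsection{Upper Bounds and Typical Pairs}
Let $C/N\le\delta\le1$. By Lemma \ref{L:rouche}, a zero that is unpaired or has $|\mathcal E|>\delta$ satisfies $W\ge c\delta|\lambda|$. By Lemma \ref{L:palm}, this has Palm probability at most $C(1+\delta^2|\lambda|^2)^{-2}$. Part 2 follows from \eqref{E:KR1}, and the choice $\delta=1$ gives $\E U_N\le CJ_N$.

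On a compact subset of $\{0<F<\infty\}$, formula \eqref{E:second} in the first chart gives $\lambda\mathcal E=X+O(W^2/\sqrt N)$, outside an event of Palm probability $O(N^{-2})$. The set $\{0<F<\infty\}$ has full measure by Section \ref{S:J}. So Part 3 follows from Lemma \ref{L:palm}.

\subsection{The Lower Bound}
Let $E_x$ be the event
\[1\le|a_2|\le2,\qquad\sup_{|u|\le1}|g|\le K,\qquad|a_1|\le\frac\ep{1+|\lambda|}.\]
Given $a_0=0$, the density of $(a_1,a_2)$ is bounded below on bounded sets. Given also bounded values of $a_1$ and $a_2$, the supremum has bounded mean. So we can fix $K$ such that $\mathbb P^x(E_x)\ge c\ep^4(1+|\lambda|)^{-4}$ for all $\ep\le1$.

On $E_x$, put $\beta=a_1/a_2$. For $|y|\le10$, estimate \eqref{E:Lambda} gives $|\beta\Lambda(\beta y)|\le C\ep$. Therefore
\[g(\beta y)=a_2\beta^2\big(y+y^2+O(\ep)\big),\qquad\eta(\beta y)=a_2\beta\big(1+2y+O(\ep)\big).\]
Fix $\ep$ small. The disc $|y|\le10$ then contains exactly two zeros, at $0$ and near $-1$, and exactly one critical point, near $-\frac12$. The two zeros are each other's nearest zeros, and they have the same nearest critical point. So at least one of them is unpaired. It follows that at most $2U_N$ zeros $x$ satisfy $E_x$, and \eqref{E:KR1} gives $\E U_N\ge cJ_N$.\qed

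\section{Fluctuations of Nearest Neighbor Spacings: Proof of Theorem \ref{T:clt}}\label{S:clt}
\noindent We expand each summand of $S_N$ to second order in $X$. After showing that the remainder and the linear terms are negligible, we compute the variances of the two terms that are left. We then approximate these terms by sums with short range dependence.

Since $r=1/F$ maps $\CP$ continuously onto $[0,\infty]$, the measure $\nu$ has full support. Thus $\sigma=0$ would force $f'\equiv0$, and so $\sigma>0$.

\subsection{Expansion of the Summands}
After a translation, we may assume that $\phi$ attains its minimum at $0$. Let $f$ vanish on $[R,\infty)$, and fix a small $c_1<1/R$. The set $\{F\ge c_1\}$ is compact in the chart $s=1/z$, and we use that chart on it. On this set, the functions
\[\mu:=\sqrt N/\lambda=\sqrt\kappa/\phi_s\qquad\text{and}\qquad\phi_{ss}/\phi_s^2\]
are smooth, also at $s=0$, and $|\mu|=r$. Define
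\[Q(x,X)=\tfrac14\big(r^2f''(r)+rf'(r)\big)|\mu X|^2+\tfrac14\big(r^2f''(r)-rf'(r)\big)\Re(\mu^2X^2).\]
Note that
\begin{equation}\label{E:sigma}
\sigma^2=\frac12\int_{\CP}\left(\frac1{2\pi}\int_0^{2\pi}Q(x,e^{i\alpha})^2d\alpha\right)\omega.
\end{equation}
Fix a smooth nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and put $Q_L=\chi(|X|/L)\,Q$.

\begin{Lem}\label{L:expand}
There are Lipschitz functions $b_1,b_2,b_3$, independent of $N$ and supported in $\{F\ge1/R\}$, such that at every zero $x$
\[f\big(Nd(x,w(x))\big)=f(r)+\frac{\Re(b_2X)}{\sqrt N}+\frac{b_1+\Re(b_3Y)}N+\frac{Q_{\sqrt N}(x,X)}N+\mathcal R(x),\]
where $|\mathcal R(x)|\le C\min(t,t^3)$ and $t=W/\sqrt N$.
\end{Lem}

\begin{proof}
If $t\ge c_1/A$, every term other than $\mathcal R$ is $O(t)$, and there is nothing to prove. Let $t<c_1/A$, so that $Q_{\sqrt N}=Q$.

Suppose $F<c_1$. For $|u|\le2R/\sqrt N$ we have $\eta/a_1=1+O(t+F+N^{-1})\ne0$. Hence $Nd(x,w(x))>R$, and all terms vanish.

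Suppose $F\ge c_1$. Lemma \ref{L:rouche} applies, and the displacement in the coordinate $s$ is $v=-(1-\mathcal E_0)/(N\phi_s)$. We have
\[d(x,w(x))=\sqrt\kappa\,|v|\,\big(1+\Re(\kappa_sv/2\kappa)+O(|v|^2)\big).\]
By \eqref{E:second}, it follows that $Nd(x,w(x))=re^\ell$ with
\[\ell=-\frac{\Re(\mu X)}{\sqrt N}+\frac{b_0+2\Re(\mu^2Y)-\frac12\Re(\mu^2X^2)}N+O(t^3),\]
where $b_0$ is a smooth real function of $x$. Insert this in
\[f(re^\ell)=f(r)+rf'\ell+\tfrac12(rf'+r^2f'')\ell^2+O(|\ell|^3).\]
The claim follows, with $b_1=rf'b_0$, $b_2=-rf'\mu$ and $b_3=2rf'\mu^2$.
\end{proof}

\subsection{The Negligible Terms}
In the next two sections we will use a factorization at nearby zeros. Let $y$ have coordinate $u$ relative to $x$, with $|u|\le R_0$. Given $g(0)=g(u)=0$, write
\begin{equation}\label{E:factor}
g(v)=v(v-u)g_*(v).
\end{equation}
The values $g_*(0)$ and $g_*(u)$ are second divided differences of $g$. By Lemma \ref{L:gauss}, their conditional variances are bounded below, and the supremum of $|g_*|$ on a fixed disc has bounded moments.

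\begin{Lem}\label{L:rem}
$\E\big(\sum_x|\mathcal R(x)|\big)^2=O(N^{-1})$.
\end{Lem}

\begin{proof}
Since $\mathbb P^x(t>y)\le CN^{-2}y^{-4}$, we have $\E^x\min(t,t^3)^2=O(N^{-2})$. This handles the diagonal terms. For the others, put $M=\sup_{|u|\le1}|g|$. For every $j\in[1,3]$,
\[|a_1|^2|\mathcal R|\le CN^{-j/2}M^j|a_1|^{2-j}.\]
We insert this in \eqref{E:KR2}.

If $\rho\ge1$, the conditional covariance of $(a_1(x),a_1(y))$ is uniformly positive definite by Lemma \ref{L:gauss}. Hence $|a_1(x)a_1(y)|^{-3/2}$ has bounded conditional mean. With $j=3$, H\"older's inequality bounds the integrand by $CN^{-3}$. The contribution is $O(N^{-1})$.

If $\rho<1$, then $|a_1(x)|\asymp\rho|g_*(0)|$ and $|a_1(y)|\asymp\rho|g_*(u)|$. For $j\in\{1,\frac52\}$, H\"older's inequality bounds the integrand by $CN^{-j}\rho^{2-2j}$. Use $j=1$ for $\rho<N^{-1/2}$ and $j=\frac52$ otherwise. The contribution is at most
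\[CN\left(N^{-1}\int_0^{N^{-1/2}}\rho\,d\rho+N^{-5/2}\int_{N^{-1/2}}^1\rho^{-2}d\rho\right)=O(N^{-1}).\qedhere\]
\end{proof}

The sum of $b_2X$ over the zeros has far smaller variance than a sum of $N$ independent terms. We exhibit the cancellation by a residue formula.

\begin{Lem}\label{L:linear}
Let $b$ be Lipschitz and compactly supported in the chart. The variance of $\sum_xb(x)\,a_k(x)/a_1(x)$ is $O(1)$ for $k=1,2$, and it is $O(N)$ for $k=3$.
\end{Lem}

\begin{proof}
Put $\xi_k=a_k/a_0$. We claim that for bounded $q$ with compact support and $1\le k\le3$,
\begin{equation}\label{E:xi}
\Var\int q\,\xi_k\,dm(s)=O(N^{-1}),\qquad\Var\int q\log\|p_N\|\,dm(s)=O(N^{-1}).
\end{equation}
For $\rho\ge R_0$, Lemma \ref{L:gauss}(ii) bounds the covariance of $\xi_k(x)$ and $\xi_k(y)$ by $C\Gamma(x,y)$. For $\rho\le R_0$, the variance of $a_0(y)$ given $a_0(x)$ is at least $c\rho^2$. Hence
\[\E|\xi_k(x)\xi_k(y)|\le C\big(\E|a_0(x)a_0(y)|^{-3/2}\big)^{2/3}\le C/\rho.\]
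Integration gives the first bound. The second holds because the covariance of the logarithms is $\frac14\Li_2(P^2)\le C\Gamma(x,y)$, where $P$ is now the modulus of the correlation of $p_N(x)$ and $p_N(y)$.

Define smooth functions $A_k(s)$ by
\[\sum_kA_k(s)v^k=\tp(s+v)\exp\big(-N\tphi_sv-\tfrac N2\tphi_{ss}v^2\big).\]
Then $A_0=\tp$ and $A_k/A_0=(N\kappa)^{k/2}\xi_k$, and at a zero $A_1=\tp\,'$. Applying $\partial_{\bar s}$ to the generating function gives $\partial_{\bar s}A_k=-N\kappa A_{k-1}-\frac N2\kappa_sA_{k-2}$. So, as distributions,
\[\partial_{\bar s}\frac{A_k}{A_0}=\pi\sum_x\frac{A_k}{A_1}\delta_x-N\kappa\frac{A_{k-1}}{A_0}-\frac N2\kappa_s\frac{A_{k-2}}{A_0}.\]
Pair this with $b\,(N\kappa)^{(1-k)/2}$. With $\xi_0=1$ and $\xi_{-1}=0$, we obtain
\[\sum_xb\,\frac{a_k}{a_1}=\sqrt N\int q_1\xi_k\,dm+N\int q_2\xi_{k-1}\,dm+\sqrt N\int q_3\xi_{k-2}\,dm,\]
where the $q_i$ are bounded and independent of $N$, and $q_2$ is Lipschitz. The cases $k=1$ and $k=3$ follow from \eqref{E:xi}. For $k=2$, use $\xi_1=(N\kappa)^{-1/2}\partial_s\log\|p_N\|^2$ and integrate the middle term by parts.
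\end{proof}

Lemmas \ref{L:expand}--\ref{L:linear} show that, up to a random variable of variance $O(N)$,
\begin{equation}\label{E:reduce}
NS_N\quad\text{equals}\quad\sum_xQ_{\sqrt N}(x,X)+N\sum_xf(r(x)).
\end{equation}

\subsection{The Quadratic Term}

\begin{Lem}\label{L:quad}
Let $q(x,X)$ be real, even in $X$, and supported in $\{F\ge1/R,\ |X|\le2\sqrt N\}$. Suppose that $|q|\le C|X|^2$, that $|\nabla_Xq|\le C|X|$, and that $q$ is Lipschitz in $x$ with constant $C\sqrt N|X|^2$. Then
\[\Var\sum_xq(x,X)=\frac N{\pi^2}\int_{\CP}\int_{|X|>1}\frac{q(x,X)^2}{|X|^6}\,dm(X)\,dA(x)+O(N).\]
\end{Lem}

\begin{proof}
By Lemma \ref{L:palm}, the diagonal term $\E\sum q^2$ equals half of the main term, up to $O(N)$. Since $|a_1|^2|q|\le C|a_2|^2$, Lemma \ref{L:gauss}(ii) shows that the pairs $(x,y)$ with $\rho\ge R_0$ contribute $O(N)$ to the variance. The product of the means over the remaining pairs is also $O(N)$. Enlarging $R_0$ if necessary, it remains to integrate
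\begin{equation}\label{E:two}
D(u)\,\E\big[|g'(0)|^2q(x,X(x))\,|g'(u)|^2q(y,X(y))\,\big|\,g(0)=g(u)=0\big]
\end{equation}
against $N\,dA(x)\,dm(u)$ over $|u|\le R_0$. Here $u$ is the coordinate of $y$, and $D(u)$ is the density of $(g(0),g(u))$ at the origin.

At any zero, $X=(N\kappa)^{-1/2}\big(\tp\,''/(2\tp\,')-N\tphi_s\big)$. Therefore
\begin{equation}\label{E:Xy}
X(y)=\sqrt{\frac{\kappa(x)}{\kappa(y)}}\left(\frac{g''(u)}{2g'(u)}+\Theta'(u)-\sqrt{\frac N{\kappa(x)}}\,\tphi_s(y)\right).
\end{equation}
The last two terms in the bracket add up to $-\bar u+O(N^{-1/2})$. With \eqref{E:factor}, this gives
\[X(x)=-\frac1u+\frac{g_*'(0)}{g_*(0)},\qquad X(y)=\frac1u+O\left(1+\left|\frac{g_*'(u)}{g_*(u)}\right|\right).\]
We have $|q(x,X+X')-q(x,X)|\le C(|X|+|X'|)|X'|$, and moving $x$ to $y$ changes $q$ by $O(|u||X|^2)$. Also $g'(0)=-ug_*(0)$ and $g'(u)=ug_*(u)$. It follows that both factors $|g'|^2q$ in \eqref{E:two} are equal to
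\[|u|^2|g_*(0)|^2q(x,1/u)+O(|u|M_*^2),\qquad M_*=\sup_{|v|\le R_0+1}|g_*(v)|.\]
Note that $|u|^2q(x,1/u)$ is bounded. By Lemma \ref{L:gauss}(i),
\[D(u)=\frac{1+O(|u|+N^{-1/2})}{\pi^2|u|^2},\qquad\E\big[|g_*(0)|^4\,\big|\,g(0)=g(u)=0\big]=\tfrac12+O(|u|+N^{-1/2}).\]
Hence \eqref{E:two} equals
\[\frac{1+O(N^{-1/2})}{2\pi^2}\,|u|^2q(x,1/u)^2+O(|u|^{-1}).\]
The substitution $X=1/u$ yields the other half of the main term.
\end{proof}

Let $d_\infty=d(\cdot,\infty)$ and $\delta=1/\log N$. For $1\le L\le\sqrt N$, define
\[T_L=\sum_x\big(1-\chi(d_\infty(x)/2\delta)\big)\,Q_L(x,X).\]
Only zeros with $d_\infty\ge2\delta$ contribute. Lemma \ref{L:quad} shows that replacing the first sum in \eqref{E:reduce} by $T_{\sqrt N}$ costs a variable of variance $O(N)$. Together with \eqref{E:sigma}, it also gives
\begin{equation}\label{E:varT}
\Var T_L=4\sigma^2N\log L+O(N),\qquad\Var(T_{L'}-T_L)\le CN\big(1+\log(L'/L)\big)
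\end{equation}
for $L\le L'\le\sqrt N$. On the other hand, Lemma \ref{L:palm} gives
\begin{equation}\label{E:tail}
\E|T_{\sqrt N}-T_{N^{1/4}}|\le CN\int_{|X|>N^{1/4}}|X|^{-4}dm=O(\sqrt N).
\end{equation}
So the range $|X|>N^{1/4}$ carries half of the variance of $T_{\sqrt N}$ but is negligible in $L^1$.

\subsection{The Contribution of the Pole}
Near $\infty$, the function $r$ is $|s|$ times a smooth function that equals $\sqrt\kappa$ at $s=0$. Hence $\Delta(f\circ r)=f'(0)/d_\infty+O(1)$. For $B\subset\CP$, put
\[H(B)=\frac N{2\pi}\int_B\Delta(f\circ r)\,\big(\log|a_0|-\E\log|a_0|\big)\,dA.\]
By Poincar\'e--Lelong, $H(\CP)$ is the second sum in \eqref{E:reduce} minus its mean. The covariance kernel of $\log|a_0|$ lies between $0$ and $C\Gamma$, so
\[\Var H(B)\le CN\int_B(\Delta(f\circ r))^2dA.\]
The disc $d_\infty\le N^{-1/2}$ contributes variance $O(N)$, by Minkowski's inequality. For $0<\ep<\frac14$, let $H_\ep=H(\{N^{-1/2+\ep}<d_\infty<\delta\})$. We conclude that
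\begin{equation}\label{E:Herr}
\Var\big(H(\CP)-H_\ep\big)\le C\ep N\log N+O(N\log\log N).
\end{equation}

The argument leading to \eqref{E:zeta}, with $\lambda=\infty$, shows that the covariance kernel has integral $(\pi\zeta(3)/4+o(1))/N$ in each variable. It is negligible beyond the distance $b\sqrt{\log N/N}$. On this scale, $1/d_\infty$ is constant up to a factor $1+o(1)$ in the annulus defining $H_\ep$, and the boundary layers contribute $o(N)$. Hence
\begin{equation}\label{E:varH}
\Var H_\ep=\frac{N\zeta(3)f'(0)^2}{16\pi}\cdot2\pi\log(\delta N^{1/2-\ep})+o(N\log N)=(1-2\ep+o(1))\,\tau^2N\log N.
\end{equation}

\subsection{Localization}
The next lemma is in the spirit of the almost independence arguments of Nazarov and Sodin \cite{NS1}.

\begin{Lem}\label{L:local}
Let $1\le L\le\sqrt N$. There are random variables $I_i,I_i'$, indexed by a set of size $O(N)$, with the following properties.
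\begin{enumerate}
\item[(i)] $T_L-\sum I_i$ and $H_\ep-\sum I_i'$ are $O(N^{-1})$ in $L^2$.
\item[(ii)] $|I_i|\le L^2\log^2N$ and $|I_i'|\le CN^{1/2-\ep}\log N$.
\item[(iii)] The pairs $(I_i,I_i')$ have a dependency graph of maximal degree $O(\log N)$, and $\sum I_i$ is independent of $\sum I_i'$.
\end{enumerate}
\end{Lem}

\begin{proof}
Trivialize the bundle by a measurable unit frame, and write $p_N=\int\Pi_N(\cdot,y)\,d\mathcal W(y)$ with $\mathcal W$ a complex white noise on $(\CP,\omega)$. Choose $O(N)$ points $x_i$, separated by $cN^{-1/2}$, and a smooth partition of unity $\chi_i$. We require that $\chi_i$ be supported in the disc $|u|\le1$ at $x_i$ and that $|\nabla\chi_i|\le C\sqrt N$. Let $B_i$ be the disc of radius $b\sqrt{\log N/N}$ about $x_i$, and consider the polynomial
\[p^i=\int_{B_i}\Pi_N(\cdot,y)\,d\mathcal W(y).\]
Let $g=g_{x_i}$, and let $g^i$ be formed from $p^i$ in the same way. By \eqref{E:far}, we can choose $b$ so that $\E|g-g^i|^2=O(N^{-400})$ on $|u|\le9$.

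To define $I_i'$, insert the factor $\chi_i$ in the integral $H_\ep$, and replace the random term $\log|a_0|$ by the corresponding quantity for $p^i$, truncated to $[-20\log N,20\log N]$. The truncated logarithm is $N^{20}$-Lipschitz, and truncating $\log|a_0|$ costs $O(N^{-19})$ in $L^2$. This proves (i) and (ii) for $I_i'$.

Let $T^i(p)$ be the sum defining $T_L$, formed from a polynomial $p$ and with the extra factor $\chi_i$. Set $I_i=T^i(p^i)$ if this is defined and has modulus at most $L^2\log^2N$, and set $I_i=0$ otherwise. Outside an event of probability $O(N^{-10})$, the following hold for all $i$:
\begin{enumerate}
\item[(a)] $|g|\le\log N$ and $|g-g^i|\le N^{-100}$ on $|u|\le8$;
\item[(b)] $|g|\ge N^{-20}$ on $|u|=2$;
\item[(c)] $|g'|\ge N^{-3}$ at every zero of $g$ in $|u|\le2$.
\end{enumerate}
Here (a) follows from Lemma \ref{L:gauss}(iii) and Chebyshev's inequality. Statement (b) follows from (a) and a union bound over a grid of mesh $N^{-21}$ on the circle. Statement (c) follows from \eqref{E:KR1}, since the expected number of violations is $O(N^{-12})$ for each $i$.

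Assume (a)--(c). By Jensen's formula, $g$ has $O(\log N)$ zeros in $|u|\le2$, so $|T^i(p_N)|\le CL^2\log N$. By Rouch\'e's theorem, $g^i$ has the same number of zeros there. The discs of radius $N^{-50}$ about the zeros of $g$ are disjoint and lie in $|u|<2$, and $|g|\ge\frac12N^{-53}$ on their boundaries. So each of them contains exactly one zero of $g^i$, and there are no others. By \eqref{E:Xy}, the values of $X$ at corresponding zeros differ by $O(N^{-43})$. Therefore $I_i=T^i(p_N)+O(N^{-40})$. On the exceptional event, $T_L$ and $\sum I_i$ are still $O(N^2\log^2N)$. This proves (i) for $I_i$.

Finally, $(I_i,I_i')$ depends only on the noise in $B_i$, and $B_i$ meets $O(\log N)$ other discs. The variable $I_i$ vanishes unless the support of $\chi_i$ meets $\{d_\infty\ge2\delta\}$, and $I_i'$ vanishes unless it meets $\{d_\infty\le\delta\}$. Discs of these two kinds are disjoint, which proves (iii).
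\end{proof}

\subsection{Conclusion}
By Lemma \ref{L:local}, $\Cov(T_L,H_\ep)=o(1)$. By \eqref{E:reduce} and \eqref{E:Herr}, the difference between $NS_N$ and $T_{\sqrt N}+H_\ep$ has variance at most $(C\ep+o(1))N\log N$. By \eqref{E:varT} and \eqref{E:varH},
\[\Var(T_{\sqrt N}+H_\ep)=\big(2\sigma^2+(1-2\ep)\tau^2+o(1)\big)N\log N.\]
Letting $\ep\to0$ proves the variance asymptotics.

For the limit law we use Janson's criterion \cite[Theorem 2]{J}. It concerns a sum of $n$ variables bounded by $K$, with a dependency graph of maximal degree $D\ge1$ and with total variance $v^2$. The standardized sum converges to $\mathcal N(0,1)$ if $(n/D)^{1/k}DK/v\to0$ for some fixed integer $k$.

Apply this to $\sum(I_i+I_i')$ with $L=N^{1/4-\ep}$. Then $n=O(N)$, $D=O(\log N)$ and $K=O(N^{1/2-\ep}\log^2N)$, while
\[v^2=\big((1-4\ep)\sigma^2+(1-2\ep)\tau^2+o(1)\big)N\log N.\]
The criterion holds for any $k>1/\ep$. Hence
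\[\frac{T_L-\E T_L+H_\ep}{\sqrt{N\log N}}\Longrightarrow\mathcal N\big(0,(1-4\ep)\sigma^2+(1-2\ep)\tau^2\big).\]
By \eqref{E:reduce}, \eqref{E:varT}, \eqref{E:tail} and \eqref{E:Herr}, the left side differs from $\sqrt{N/\log N}\,(S_N-\E S_N)$ by at most $C\sqrt\ep+o(1)$ in $L^1$. Letting $\ep\to0$ completes the proof.\qed

\end{document}
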